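# Complete set of topological pumped charges in a periodically driven optical superlattice with finite-range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic driving makes long-range hopping tunable in a bichromatic optical lattice. At modulation 1/3 it is known to switch the Chern number of the lowest band from −1 to 2. We determine all Chern numbers that such a lattice can carry, for every rational modulation $p/q$, every gap and every hopping range $R$. An insulator with $r$ filled bands and Chern number $C$ exists if and only if $pC+r\equiv0\pmod q$ and $|C|\le R\lfloor(q-1)/2\rfloor$. Each allowed value is realized by a suitable waveform of the tilt. For real nearest-neighbor (NN) and next-nearest-neighbor (NNN) hopping and odd $q$, we also give a closed formula for the Chern number of every insulating gap. All results are analytic.

## I. Introduction

Ultracold atoms in optical superlattices give direct access to topological invariants. When the superlattice phase advances slowly through one cycle, filled bands transport a number of atoms equal to their Chern number [1,2]. The simplest bichromatic lattice is the Harper model [3], in which the Chern number of each gap obeys a Diophantine equation [4,5]. At modulation $p/q$ this equation fixes the Chern number only modulo $q$. For NN hopping, the ambiguity is removed by the window condition $|C|<q/2$ of Thouless, Kohmoto, Nightingale and den Nijs (TKNN) [4]. The condition fails when diagonal hopping is added [6] and on the triangular and honeycomb lattices [7,8]. For the honeycomb lattice, a wider window was conjectured from numerical data [8].

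Periodic driving offers a controlled way to leave the TKNN window, since a shaken lattice has renormalized hopping amplitudes [9] that can be designed through the waveform [10]. Xu, Zhang and Chen [11] used a harmonic tilt to tune the ratio of NNN to NN hopping. For modulation 1/3 they found a transition of the lowest band from $C=-1$ to $C=2$ and followed it numerically by charge pumping. Large Chern numbers have since been proposed in driven quasicrystals [12]. The limits set by the hopping range have also been studied [13], and sharp maxima were recently obtained for a two-band square-lattice family up to thirteenth neighbors [14]. To our knowledge, the set of attainable Chern numbers has not been determined for a superlattice with arbitrary period and hopping range.

In this work we find that set exactly. A transfer-matrix argument gives a window for every hopping range, and an explicit construction realizes every solution of the Diophantine equation inside it. The TKNN window is the case $R=1$. The two phases of Ref. [11] are the case $q=3$, $R=2$.

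## II. Model and effective Hamiltonian

We consider noninteracting fermions in a tilted bichromatic lattice, with $\hbar=1$:

$$
H(t)=-\sum_j\sum_{m\ge1}J'_m\,(\hat c_j^\dagger\hat c_{j+m}+\mathrm{h.c.})+\sum_j\big[\lambda\cos(2\pi\alpha j+\delta)+F(t)\,j\big]\hat n_j. \tag{1}
$$

Here $\alpha=p/q$ is in lowest terms, $q\ge3$ and $\lambda>0$. The bare amplitudes $J'_m$ are absolutely summable and nonzero for $m\le R$. The tilt $F(t)$ has zero mean and period $2\pi/\Omega$.

A gauge transformation removes the tilt and replaces $J'_m$ by $J'_me^{-im\varphi(t)}$, where $\dot\varphi=F$. At high frequency the amplitudes become the time averages $J_m=J'_m\langle e^{-im\varphi}\rangle$. A harmonic tilt gives the Bessel factors used in Ref. [11].

In the spirit of Ref. [10], the waveform can produce any complex $J_1,\dots,J_R$ with $\sum_m|J_m/J'_m|<1/2$. Define the positive function

$$
w(\varphi)=1+2\,\mathrm{Re}\sum_{m=1}^{R}\frac{J_m}{J'_m}e^{im\varphi}. \tag{2}
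$$

Let $\varphi$ run from $0$ to $2\pi$ and back with $\dot\varphi=\pm2\Omega/w(\varphi)$. Each sweep lasts $\pi/\Omega$, and $\varphi$ is distributed with density $w/2\pi$. The time averages are therefore the prescribed $J_m$ for $m\le R$, and zero for $m>R$. Chern numbers depend only on the ratios $J_m/\lambda$, so the smallness condition is no restriction. We thus study

$$
H_{\rm eff}=-\sum_j\sum_{m=1}^{R}(J_m\hat c_j^\dagger\hat c_{j+m}+\mathrm{h.c.})+\lambda\sum_j\cos(2\pi\alpha j+\delta)\,\hat n_j \tag{3}
$$

with arbitrary complex $J_m$.

The dispersion $\varepsilon(k)=-\sum_{m=1}^R(J_me^{imk}+\mathrm{c.c.})$ is an arbitrary real trigonometric polynomial of degree at most $R$ with zero mean. Label the plane wave of momentum $k+2\pi\alpha n$ by $|n\rangle$, with $n$ taken modulo $q$. The Bloch Hamiltonian is then a ring of $q$ sites,

$$
H(k,\delta)=\sum_n\varepsilon_n(k)|n\rangle\langle n|+g\sum_n\big(e^{i\delta}|n+1\rangle\langle n|+\mathrm{h.c.}\big), \tag{4}
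$$

where $\varepsilon_n(k)=\varepsilon(k+2\pi\alpha n)$ and $g=\lambda/2$.

We call the $r$th gap *insulating* if one energy $E$ lies strictly between the $r$th and $(r+1)$th eigenvalues for all $(k,\delta)$. Its Chern number is

$$
C=\frac1{2\pi}\int_0^{2\pi}\!d\delta\int_0^{2\pi/q}\!dk\,(\partial_\delta\mathcal A_k-\partial_k\mathcal A_\delta), \tag{5}
$$

where $\mathcal A_\mu=\sum i\langle u|\partial_\mu u\rangle$ is summed over the filled bands. This is the number of atoms pumped across a bond in one adiabatic cycle [1].

Shifting $k$ by $2\pi/q$ relabels the ring, and shifting $\delta$ by $2\pi/q$ is a constant gauge transformation. The Berry curvature therefore has period $2\pi/q$ in both variables. Advancing $\delta$ by $2\pi\alpha$ thus pumps the charge $pC/q$. It also translates the lattice by one site to the left, which changes the polarization by $-r/q$ modulo 1. This gives the Diophantine equation [4,5]

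$$
pC+r\equiv0\pmod q. \tag{6}
$$

Our main result is the following.

**Theorem.** *Let $1\le r\le q-1$, $R\ge1$ and $d=\lfloor(q-1)/2\rfloor$. There exist $J_1,\dots,J_R$ and $\lambda$ for which the $r$th gap of $H_{\rm eff}$ is insulating with Chern number $C$ if and only if $C$ satisfies Eq. (6) and*

$$
|C|\le R\,d. \tag{7}
$$

*Equivalently, the shortest hopping range that supports a solution $C$ of Eq. (6) is $\lceil|C|/d\rceil$.*

Necessity is proved in Sec. III and sufficiency in Sec. IV. Table I lists some examples.

**Table I.** All attainable Chern numbers for several modulations and gaps.

| $\alpha$ | $r$ | $R=1$ | $R=2$ | $R=3$ |
|---|---|---|---|---|
| 1/3 | 1 | −1 | −1, 2 | −1, 2 |
| 1/4 | 1 | −1 | −1 | −1, 3 |
| 1/4 | 2 | none | −2, 2 | −2, 2 |
| 1/5 | 1 | −1 | −1, 4 | −6, −1, 4 |
| 2/5 | 1 | 2 | −3, 2 | −3, 2 |

## III. Topological phase transitions

### A. The allowed window

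Writing the eigenvector of Eq. (4) as $u_n=e^{in\delta}\psi_n$ gives

$$
\psi_{n+1}+\psi_{n-1}=a_n\psi_n,\qquad a_n(k)=\frac{E-\varepsilon_n(k)}{g}, \tag{8}
$$

with $\psi_{n+q}=e^{-iq\delta}\psi_n$. The transfer matrix over one period is

$$
M(k)=T_q\cdots T_1,\qquad T_n=\begin{pmatrix}a_n&-1\\1&0\end{pmatrix}.
$$

If $E$ lies in an insulating gap, then $|\mathrm{tr}\,M|>2$ for all $k$. The eigenvalues of $M$ are $\sigma\mu$ and $\sigma/\mu$, with $\mu(k)>1$ and a constant sign $\sigma$.

We use the bulk-edge correspondence in its transfer-matrix form [8,15]. Let $\phi(k)$ be the continuous polar angle of the real contracting eigenvector of $M(k)$. Then

$$
|\phi(2\pi)-\phi(0)|=\pi|C|. \tag{9}
$$

The correspondence refers to the zone $0\le k<2\pi$, $0\le\delta<2\pi/q$. By the periodicity of the curvature, this zone gives the same Chern number as Eq. (5).

We first replace the eigenvector by a matrix that is polynomial in the $a_n$. Let $P$ be the spectral projector of $M$ onto the contracting line. Then

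$$
M-\sigma=\sigma\big[(\mu-1)(1-P)-(1-\mu^{-1})P\big].
$$

Deform both positive coefficients to 1, and then deform $P$ linearly to the orthogonal projector onto the same line. The matrix stays invertible throughout. It ends as a reflection with first column $-\sigma(\cos2\phi,\sin2\phi)^T$. By Eq. (9), the first column of $M-\sigma$ winds $\pm C$ times around the origin.

Next we halve the polynomial degree by cutting the period in two. The same splitting underlies the glide symmetry of frieze patterns [16]. Set $j=\lfloor q/2\rfloor$, $M_1=T_j\cdots T_1$ and $M_2=T_q\cdots T_{j+1}$, and define

$$
X=M_2^{-1}(M-\sigma)=M_1-\sigma M_2^{-1}. \tag{10}
$$

Scaling the $a_n$ in $M_2$ to zero contracts the loop $M_2(k)$ to a constant matrix while keeping $\det M_2=1$. The first column of $X$ therefore also winds $\pm C$ times. Hence $X_{21}(k)$ changes sign at least $2|C|$ times around the circle.

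Let $K(i,l)$ be the determinant of the tridiagonal matrix with diagonal $a_i,\dots,a_l$ and unit off-diagonal entries. We set $K(i,i-1)=1$ and $K(i,i-2)=0$. Induction on $l$ gives

$$
T_l\cdots T_i=\begin{pmatrix}K(i,l)&-K(i+1,l)\\K(i,l-1)&-K(i+1,l-1)\end{pmatrix},
$$

so that

$$
X_{21}=K(1,j-1)+\sigma K(j+1,q-1). \tag{11}
$$

The two determinants have sizes $j-1$ and $q-1-j$, both at most $d$. Each $a_n$ has degree at most $R$, so $X_{21}$ is a real trigonometric polynomial of degree at most $Rd$. It has at most $2Rd$ sign changes, which proves Eq. (7).

The insulating condition cannot be dropped. For $\alpha=1/5$ and $R=5$, the theorem provides a lowest band with $C=9$. The term $J_5$ adds only a multiple of the identity to Eq. (4). Deleting it leaves a model of range 4 with the same eigenvectors and $C=9>4d$. Its two lowest bands never touch, but they cannot be separated by a fixed energy.

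### B. NN and NNN hopping

For $R=2$ and odd $q$, the window is $|C|\le q-1$. Every gap then has exactly two possible Chern numbers, which differ by $q$. For even $q$ there are also two, except when $pr^{-1}$ exists modulo $q$ and equals $\pm1$. In that case only $C=\mp1$ occurs.

For odd $q$ and real hopping, which includes the harmonic drive of Ref. [11], we can say which value is realized. The two candidates have opposite parity, and

$$
(-1)^C=\mathrm{sgn}\,[D(0)D(\pi)],\qquad D(k)=K(1,d)^2-K(1,d-1)^2, \tag{12}
$$

where $E$ is any energy in the insulating gap.

To derive this, note that the reflection $n\to-n$ maps $H(k,\delta)$ to $H(-k,-\delta)$. For such a family, the Chern number on the torus $[0,2\pi)^2$ has the parity of the total number of filled odd states at the four points $k,\delta\in\{0,\pi\}$ [17]. That Chern number is $qC$, which has the parity of $C$.

At these four points the odd sector is a chain on the sites $n=1,\dots,d$. Its hopping is $\pm g$, and its last site has the extra energy $\mp g$, for $\delta=0$ and $\pi$ respectively. Therefore

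$$
\det(E-H_{\rm odd})=g^d\,[K(1,d)\pm K(1,d-1)].
$$

If $\nu$ odd states are filled, this determinant has the sign $(-1)^{d-\nu}$. Multiplying the four signs gives Eq. (12). Equations (6), (7) and (12) fix $C$ in every insulating gap, at all values of $J_1$, $J_2$ and $\lambda$.

Both pure limits have all gaps open for odd $q$ [18]. Pure NN hopping gives the TKNN value. Pure NNN hopping is the Harper model with modulation $2\alpha$ and momentum $2k$, so it gives the even candidate. A transition between the two limits is therefore forced in every gap whose TKNN value is odd.

For $\alpha=1/3$ the whole phase diagram follows, for any $R$ and without the insulating condition. Two bands touch at energy $E$ when $H-E$ has rank one. All off-diagonal entries have modulus $g$, so this forces $\varepsilon_0=\varepsilon_1=\varepsilon_2$. Conversely, this equality closes the lowest gap at $\delta=0$. With $J_{-m}=J_m^*$, the equality is equivalent to the vanishing of

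$$
f(k)=\sum_{m\equiv-1\ (\mathrm{mod}\ 3)}J_me^{imk}. \tag{13}
$$

A nowhere vanishing $f$ with winding number $m$ can be deformed, within sums of this form, to the single term $e^{imk}$. That term is a Harper model with momentum $|m|k$, so its Chern number is $\pm m$, and Eq. (6) selects $+m$. Hence $C$ for the lowest band is the winding number of $f$.

For $R=2$ we have $f=J_1^*e^{-ik}+J_2e^{2ik}$. The transition from −1 to 2 reported in Ref. [11] thus occurs exactly at $|J_1|=|J_2|$, for every $\lambda$.

## IV. Topological pumped charges

We now realize every $C$ that satisfies Eqs. (6) and (7). At small $g$, a crossing of two levels that lie $m$ sites apart on the ring pumps the charge $m$. This is the mechanism of the TKNN calculation [4]. We design a dispersion with up to $R$ such crossings, with prescribed values of $m$, and tune all of them into one common gap.

### A. Choice of the dispersion

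Equation (6) implies $C\not\equiv0\pmod q$. Put $N=\min(R,|C|)$ and write $C=m_1+\dots+m_N$, with integers $m_i$ of equal sign that differ by at most one. By Eq. (7),

$$
1\le|m_i|\le s\le d,\qquad s=\lceil|C|/R\rceil.
$$

The Appendix shows that there are momenta $x_1,\dots,x_N$ with two properties:

1. The $x_i$ are distinct modulo $2\pi/q$.
2. The points $x_i$ and the points $y_i=x_i+2\pi\alpha m_i$ alternate around the circle.

With small parameters $\eta_i$ to be fixed below, set

$$
\varepsilon(k)-E=\pm\prod_{i=1}^N\sin\frac{k-x_i}{2}\,\sin\frac{k-y_i-\eta_i}{2}. \tag{14}
$$

This is a real trigonometric polynomial of degree $N\le R$, so it defines the $J_m$ and $E$. Its zeros are simple. By property 2, the sign can be chosen so that the slope is positive at every $x_i$ and negative at every $y_i+\eta_i$. From now on we measure energies from $E$.

At $\eta=0$, a diagonal entry of Eq. (4) vanishes only if $k$ equals some $x_i$ modulo $2\pi/q$. By property 1, exactly two entries vanish at $k=x_i$, namely those with $n=0$ and $n=m_i$.

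Choose small closed intervals $I_i$ centered at $x_i$ whose translates by multiples of $2\pi/q$ are all disjoint. We take them so small that on $I_i$ we have $\varepsilon_0'>0$ and $\varepsilon_{m_i}'<0$, and all other $\varepsilon_n$ are nonzero. These properties persist for small $\eta$. Away from the intervals and their translates, the diagonal entries are bounded away from zero, so $H$ is invertible for small $g$. The translates differ from the $I_i$ only by a relabeling of sites.

### B. Opening a common gap

Fix $i$ and write $m=m_i$. We take $m>0$, since $m<0$ is the mirror image. On $I_i$, separate the sites $0$ and $m$ from the rest. The remaining block $H_Q$ has a bounded inverse for small $g$, so

$$
H=\begin{pmatrix}H_P&V^\dagger\\V&H_Q\end{pmatrix}=L^\dagger\begin{pmatrix}h&0\\0&H_Q\end{pmatrix}L,\qquad L=\begin{pmatrix}1&0\\H_Q^{-1}V&1\end{pmatrix}, \tag{15}
$$

where

$$
h=H_P-V^\dagger H_Q^{-1}V=\begin{pmatrix}A_i&b_i^*\\b_i&B_i\end{pmatrix}.
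$$

The block $H_Q$ consists of two open chains, the first of which is empty if $m=1$. Consequently $A_i=\varepsilon_0+O(g^2)$ and $B_i=\varepsilon_m+O(g^2)$ do not depend on $\delta$. They are analytic in $k$, $\eta$ and $g$. The two ways around the ring give the exact coupling

$$
b_i=\frac{(-1)^{m-1}g^me^{im\delta}}{\Delta_1}+\frac{(-1)^{q-m-1}g^{q-m}e^{-i(q-m)\delta}}{\Delta_2}. \tag{16}
$$

Here $\Delta_1$ and $\Delta_2$ are the determinants of the two chains, with the value 1 for an empty chain. They are real, independent of $\delta$, and have finite nonzero limits as $g\to0$. Since $m<q-m$, the first term dominates. Thus $|b_i|\ge c\,g^m$, where $c$ denotes a positive constant independent of $g$.

We now choose the $\eta_i$, together with momenta $k_i\in I_i$, so that

$$
A_i(k_i)=B_i(k_i)=0,\qquad i=1,\dots,N. \tag{17}
$$

At $g=0$ these $2N$ equations have the solution $k_i=x_i$, $\eta_i=0$. By Eq. (14), their Jacobian with respect to $(k_i,\eta_i)$ at this point is block diagonal, with blocks

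$$
\begin{pmatrix}\varepsilon'(x_i)&0\\\varepsilon'(y_i)&-\varepsilon'(y_i)\end{pmatrix}.
$$

These blocks are invertible. The implicit function theorem therefore gives a solution for all small $g$, with $\eta_i$ and $k_i-x_i$ of order $g^2$.

On $I_i$ the function $A_i$ increases, $B_i$ decreases, and both vanish at $k_i$. Hence $A_iB_i\le0$, and

$$
\det h=-|A_iB_i|-|b_i|^2<0 \tag{18}
$$

for all $\delta$. By Eq. (15), $H(k,\delta)$ is invertible everywhere, so $E$ lies in an insulating gap.

The same formulas bound the gap from below. Both $|A_i|$ and $|B_i|$ are comparable to $|k-k_i|$, so

$$
\|h^{-1}\|\le\frac{|A_i|+|B_i|+|b_i|}{|A_iB_i|+|b_i|^2}\le\frac{1}{c\,|b_i|}.
$$

Since $L^{-1}$ and $H_Q^{-1}$ are bounded, the gap is at least $c\,g^{s}$ wide in the units of Eq. (14).

### C. The pumped charge

The Chern number is unchanged when $H$ is deformed through invertible Hermitian matrices that respect the relabeling under $k\to k+2\pi/q$. We use three such deformations.

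1. Replace $g$ gradually by $g\chi(k)$. The smooth cutoff $0\le\chi\le1$ has period $2\pi/q$, equals 1 on the middle half of each $I_i$, and vanishes outside the intervals and their translates. This changes $H$ only where its diagonal entries are bounded away from zero.
2. On each $I_i$, scale the off-diagonal block of $L$ to zero while keeping $h$ and $H_Q$ fixed. Then scale the hopping inside $H_Q$ to zero. Nothing changes at the ends of $I_i$, where $\chi=0$.
3. Scale the second term of Eq. (16) to zero. The first term dominates, so $\det h$ stays negative.

After these steps the only filled state with Berry curvature on $I_i$ is the negative eigenvector of $h$,

$$
u=\cos\vartheta(k)\,|0\rangle\pm e^{im_i\delta}\sin\vartheta(k)\,|m_i\rangle.
$$

At the left end of $I_i$ we have $A_i<0<B_i$ and $\vartheta=0$. At the right end the signs are reversed and $\vartheta=\pi/2$. The connection is $\mathcal A_k=0$ and $\mathcal A_\delta=-m_i\sin^2\vartheta$, so $I_i$ contributes exactly $m_i$ to Eq. (5). Outside the intervals the matrix is diagonal and contributes nothing. The total is $\sum_im_i=C$.

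It remains to identify the gap. By Eq. (18), the number of filled bands lies between 1 and $q-1$. It satisfies Eq. (6) with this $C$, so it equals $r$. This completes the proof of the theorem.

These phases also exist at finite driving frequency. Rescale all energies so that the waveform (2) applies. In the rotating frame, the Dyson series for one period $\tau=2\pi/\Omega$ gives $U=1-i\tau H_{\rm eff}+O(\tau^2)$, uniformly in $(k,\delta)$. The Floquet Hamiltonian of Eq. (1) is therefore $H_{\rm eff}+O(1/\Omega)$. For sufficiently large $\Omega$ it has an insulating $r$th gap with the same Chern number.

## V. Summary

We have classified the pumped charges of a driven bichromatic lattice at all rational modulations. With hopping range $R$, an insulating gap can carry exactly those solutions of the Diophantine equation that satisfy $|C|\le R\lfloor(q-1)/2\rfloor$. A periodic tilt realizes each of them. With NN and NNN hopping, a gap has at most two possible Chern numbers. For real amplitudes and odd $q$, Eq. (12) selects between them.

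The results concern the homogeneous single-band model. The construction generally uses complex amplitudes, and we have not determined the full attainable set when all amplitudes are real. It also uses a weak superlattice, where the guaranteed gap scales as $\lambda^{\lceil|C|/R\rceil}$. Finding the largest gap for a given Chern number remains open and would be the next step toward an experiment.

## Appendix: Placement of the level crossings

We prove the statement used in Sec. IV A in a slightly more general form. Congruences between integers are modulo $q$, and no integer counts as congruent to $q/2$ when $q$ is odd.

Call a list $m_1,\dots,m_N$ *admissible* if no entry is $\equiv0$, the sum is $\not\equiv0$, and either $N=1$ or some entry is $\not\equiv q/2$. The list in Sec. IV A is admissible, because $1\le|m_i|<q/2$ and $C\not\equiv0$. We show by induction on $N$ that every admissible list has momenta $x_i$ with properties 1 and 2. For $N=1$, any $x_1$ works.

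*Merging two entries.* For $N\ge2$, two entries $m,m'$ can be replaced by their sum so that the list stays admissible. For $N=2$ this is immediate. For $N\ge3$ there are two cases.

- If some entry is $\equiv q/2$, merge it with an entry that is not. The result is congruent to neither $0$ nor $q/2$.
- Otherwise take any three entries $a,b,c$. If all three pairwise sums were $\equiv0$, then $2a\equiv0$, which is excluded. Merge a pair with nonzero sum. The third entry remains and is $\not\equiv q/2$.

*Splitting them again.* By induction, the shorter list has an alternating arrangement. Let $x$ and $y=x+2\pi\alpha(m+m')$ be the points of the merged entry, and put $z=x+2\pi\alpha m$. Since $m,m'\not\equiv0$, the point $z$ differs from $x$ and $y$ on the circle. It also differs from all other points, which lie in other classes modulo $2\pi/q$.

Replace the pair $(x,y)$ by the two pairs

$$
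(x,\;z)\qquad\text{and}\qquad(z+\zeta,\;y+\zeta),
$$

with small $\zeta\ne0$. These have the required separations $2\pi\alpha m$ and $2\pi\alpha m'$.

Moving $y$ to $y+\zeta$ preserves the cyclic order of the old points. The new points $z$ (of type $y$) and $z+\zeta$ (of type $x$) are adjacent and lie between two consecutive old points. One of the two signs of $\zeta$ orders them so that alternation is preserved. Finally, $z+\zeta$ lies in a new class modulo $2\pi/q$. Both properties hold for the original list, which completes the induction.

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] M. Lohse *et al.*, Nat. Phys. **12**, 350 (2016); S. Nakajima *et al.*, Nat. Phys. **12**, 296 (2016).

[3] L.-J. Lang, X. Cai, and S. Chen, Phys. Rev. Lett. **108**, 220401 (2012); Y. E. Kraus *et al.*, Phys. Rev. Lett. **109**, 106402 (2012).

[4] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

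[5] I. Dana, Y. Avron, and J. Zak, J. Phys. C **18**, L679 (1985).

[6] Y. Hatsugai and M. Kohmoto, Phys. Rev. B **42**, 8282 (1990).

[7] J. E. Avron, O. Kenneth, and G. Yehoshua, J. Phys. A **47**, 185202 (2014).

[8] A. Agazzi, J.-P. Eckmann, and G. M. Graf, J. Stat. Phys. **156**, 417 (2014).

[9] A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).

[10] J. Struck *et al.*, Phys. Rev. Lett. **108**, 225304 (2012); A. Verdeny, Ł. Rudnicki, C. A. Müller, and F. Mintert, Phys. Rev. Lett. **113**, 010501 (2014); J. C. Garreau and V. Zehnlé, arXiv:2107.11268.

[11] Z. Xu, Y. Zhang, and S. Chen, arXiv:1705.01839.

[12] S. Wan, Z. Li, and B. Song, arXiv:2606.02489.

[13] M. Udagawa and E. J. Bergholtz, J. Stat. Mech. (2014) P10012.

[14] C. Arriagada Cortés and V. Juričić, arXiv:2609.31437.

[15] Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993); J. C. Avila, H. Schulz-Baldes, and C. Villegas-Blas, Math. Phys. Anal. Geom. **16**, 137 (2013).

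[16] H. S. M. Coxeter, Acta Arith. **18**, 297 (1971); S. Morier-Genoud, V. Ovsienko, R. E. Schwartz, and S. Tabachnikov, Forum Math. Sigma **2**, e22 (2014).

[17] T. L. Hughes, E. Prodan, and B. A. Bernevig, Phys. Rev. B **83**, 245132 (2011); A. M. Turner, Y. Zhang, R. S. K. Mong, and A. Vishwanath, Phys. Rev. B **85**, 165120 (2012).

[18] P. van Mouche, Commun. Math. Phys. **122**, 23 (1989); M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. **99**, 225 (1990).
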